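\documentclass{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\PC}{\mathrm{PC}_{n,d}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Universality of the fibers of point cloud persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The persistence map sends a point cloud in $\RR^d$ to its Vietoris--Rips or \v{C}ech barcode, and its fibers describe what the barcode forgets. We determine which spaces occur as fibers. For either filtration and every $d\ge3$, the fibers modulo isometry are, up to homeomorphism, exactly the finite simplicial complexes. We also prove that deciding whether given barcodes, in a fixed range of degrees, come from a point cloud in $\RR^d$ is complete for the existential theory of the reals, and that deciding whether they identify a given point cloud is complete for the universal theory. Both hardness results use randomized polynomial time reductions. Finally, we show that global rigidity of the critical graph is not necessary for a generic point cloud to be identifiable. The proofs combine unlabeled global rigidity with a method for hiding a mechanical linkage inside a rigid point cloud.
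\end{abstract}

\section{Introduction}

Persistent homology summarizes a finite subset of $\RR^d$ by a sequence of barcodes $D=[D_0,D_1,\ldots]$, one in each homological degree. Different point clouds can have the same summary, and some summaries belong to no point cloud. This leads to two inverse problems. Oudot and Solomon \cite{OS} asked which barcodes come from point clouds. Beers, Harrington, Leygonie, Lim and Theran \cite{BHLLT} asked for the shape of the set of point clouds with a given barcode. They proved that this set is semialgebraic, bounded its dimension, and used rigidity theory to give conditions under which it is a single isometry class.

Here we answer the second question, and determine the complexity of the first, in every dimension $d\ge3$. Let $\PC$ be the space of ordered clouds of $n$ distinct points in $\RR^d$. Throughout, $\PH$ denotes either the Vietoris--Rips (VR) or the \v{C}ech persistence map, over any field. The number $n$ is the number of intervals in $D_0$. The Euclidean group $E(d)$ and the symmetric group $S_n$ act on each fiber, and
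\[
\mathcal M_d(D)=\PH^{-1}(D)/(E(d)\times S_n)
\]
is the space of isometry classes of clouds with barcode $D$.

\begin{theorem}\label{thm:top}
Let $d\ge3$. A topological space $X$ is homeomorphic to $\mathcal M_d(D)$ for some $D$ if and only if it is homeomorphic to a finite simplicial complex. In that case $D$ can be chosen so that $\PH^{-1}(D)\cong X\times E(d)\times S_n$.
\end{theorem}

The theorem describes the whole fiber, with no extra components, finite covers or stabilization. For example, there is a barcode whose realizations in $\RR^3$ form exactly a Klein bottle. We deduce it from the following algebraic statement.

\begin{theorem}\label{thm:alg}
Let $d\ge3$. Let $Z\subset\RR^m$ be the common zero set of finitely many integer polynomials of degree at most two, and suppose that $Z$ is bounded. Let $J\subseteq\{1,\ldots,m\}$ and $X=\{x\in Z: x_j\ge0\text{ for }j\in J\}$. There are a barcode $D$ and a continuous map $P:X\to\PC$ such that
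\[
X\times E(d)\times S_n\longrightarrow\PH^{-1}(D),\qquad (x,g,\pi)\mapsto (g,\pi)\cdot P(x)
\]
is a homeomorphism. For $j\le m$, the $j$th point of $P(x)$ is $p_j+cx_je_1$, where $p_j\in\RR^d$ and $c>0$ are constant.
\end{theorem}

The construction is efficient. Recall that $\exists\RR$ is the class of problems that reduce in polynomial time to the solvability of polynomial systems over $\RR$. It contains NP, and $\forall\RR$ is the class of complementary problems. Put $k_0=1$ for the \v{C}ech filtration and $k_0=2^{d-1}$ for the VR filtration.

\begin{theorem}\label{thm:cx}
Fix $d\ge3$ and $k\ge k_0$. Under randomized polynomial time reductions:
\begin{enumerate}
\item it is $\exists\RR$-complete to decide whether barcodes $D_0,\ldots,D_k$, given by the rational squares of their endpoints, are the barcodes of a point cloud in $\RR^d$;
\item it is $\forall\RR$-complete to decide whether a cloud in $\QQ^d$ is determined up to isometry, among clouds in $\RR^d$, by its barcodes in degrees at most $k$.
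\end{enumerate}
\end{theorem}

For the \v{C}ech filtration, $k=d-1$ gives the full barcode. Thus the question of Oudot and Solomon has no answer that can be tested in polynomial time, unless real polynomial systems can be decided in randomized polynomial time.

A cloud is \emph{identifiable} if every cloud with the same barcode is isometric to it. The \emph{critical graph} $G_P$ consists of the pairs of points of $P$ whose half-distance is an endpoint of the VR barcode. A generic $P$ is identifiable when $(G_P,P)$ is globally rigid \cite{BHLLT}. The second open question of that paper asks whether the converse holds. It does not.

\begin{theorem}\label{thm:conv}
For every $d\ge3$ there are an $n\ge d+2$ and a nonempty open set of clouds $P\in\PC$ that are identifiable under VR persistence although $(G_P,P)$ is not globally rigid.
\end{theorem}

There are two obstacles to writing equations into a barcode. Its endpoints carry no labels, so an unrelated cloud might produce the same numbers. We also cannot choose which measurements it records: every cycle we build must die, and its death is one more constraint. We deal with the first obstacle by starting from a generic identifiable cloud $F$, the \emph{frame}, and prescribing a barcode very close to $\PH(F)$. We then replace some points of $F$ by close pairs of points. Pairs of one kind swivel, and each absorbs one unwanted constraint. This frees large rigid parts of the frame to move. Pairs of a second kind are the bars of a miniature linkage between those parts, and the linkage does the arithmetic.

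\subsection{Related Work}

The closest work is \cite{BHLLT}. Gameiro, Hiraoka and Obayashi \cite{GHO} invert the persistence map locally by continuation, and Smith and Kurlin \cite{SK} give families of clouds with equal barcodes in degree one. Fibers have also been studied for filter functions on a fixed space \cite{Cur,LT,HTT}. We know of no earlier universality or hardness theorem for the fibers over point cloud barcodes.

Universality theorems of this kind begin with Mn\"ev \cite{Mn}. For linkages they are due to Kempe \cite{Kem} and Kapovich and Millson \cite{KM}, with corresponding hardness results by Schaefer \cite{Sch} and Abel et al.\ \cite{Abel}. Adiprasito, Padrol and Theran \cite{APT} treat Delaunay triangulations. In these settings the combinatorial structure is part of the input. Our arithmetic uses the classical translator of Kempe and inversor of Peaucellier. To recover the combinatorics we rely on the unlabeled rigidity theorems of Gortler, Theran and Thurston \cite{GTT} and of Garamv\"olgyi, Gortler and Jord\'an \cite{GGJ}. The idea of applying \cite{GTT} to barcodes comes from \cite{BHLLT}.

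\subsection{Plan of the Paper}

Section \ref{sec:prelim} collects facts about barcodes and rigidity. Section \ref{sec:link} turns equations into a linkage, and Section \ref{sec:frame} builds a frame for it. In Section \ref{sec:split} we define $D$ and $P(x)$. In Section \ref{sec:fiber} we show that the fiber contains nothing else, and prove Theorems \ref{thm:top}, \ref{thm:alg} and \ref{thm:conv}. Section \ref{sec:cx} proves Theorem \ref{thm:cx}, and Section \ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

From now on $d\ge3$. We treat clouds as sets when the order is irrelevant. A cloud is \emph{generic} if its coordinates are algebraically independent over $\QQ$. All arguments apply both to the full barcode and to its truncation to degrees at most $k$, for any $k\ge k_0$.

\subsection{Endpoints of Barcodes}

A simplex $\sigma$ enters the filtration at its \emph{radius} $\rho(\sigma)$. This is half its diameter for VR, and the radius of its smallest enclosing ball for \v{C}ech. By an \emph{endpoint} we mean a positive finite endpoint of a bar. We use two standard facts. The bottleneck distance between barcodes is at most the Hausdorff distance between the clouds \cite{CdSO}. The endpoints in degree zero are the half-lengths of the edges of a minimal spanning tree \cite{BHLLT}.

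\begin{definition}
Let $P$ be a cloud. The \emph{lens} of a pair $xy$ is the set of $w\in P$ with $|w-x|\le|x-y|$ and $|w-y|\le|x-y|$. We call it \emph{empty} if it equals $\{x,y\}$.

For VR, a \emph{carrier} is a pair $\sigma=xy$, and its \emph{center} $c_\sigma$ is the midpoint. It is \emph{blocked} if some $z\in P$ has $|z-w|<|x-y|$ for all $w$ in the lens. A pair is \emph{clear} if its lens is empty.

For \v{C}ech, a \emph{carrier} is an affinely independent set $\sigma\subseteq P$ of at least two points whose circumcenter $c_\sigma$ lies in the relative interior of its convex hull. It is \emph{blocked} if some $z\in P$ has $|z-c_\sigma|<\rho(\sigma)$. A pair is \emph{clear} if its smallest enclosing closed ball contains no third point of $P$.
\end{definition}

A pair with empty lens is clear for both filtrations. An \emph{edge endpoint} is any endpoint in the VR case, and a death in degree zero or a birth in degree one in the \v{C}ech case. The next lemma is known in various forms \cite{BE,BP}.

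\begin{lemma}\label{lem:end}
In any cloud, every endpoint is the radius of an unblocked carrier, every edge endpoint is the radius of a pair, and the radius of every clear pair is an edge endpoint.
\end{lemma}

\begin{proof}
For VR, suppose that all pairs of radius $r$ are blocked, and add them to the flag complex one at a time. The link of each new edge is a cone with apex $z$, so homology does not change at $r$. For \v{C}ech, an endpoint is a critical value of the distance function to $P$, by the isotopy lemma \cite{CCL}. A critical point lies in the convex hull of its nearest points, so by Carath\'eodory's theorem it is the center of an unblocked carrier.

Degree zero classes die, and degree one classes are born, only when edges enter. A VR complex changes only when edges enter. Finally, a clear pair is a maximal simplex at the moment it enters. It therefore gives a nonzero class in the first homology of the new complex relative to the previous one.
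\end{proof}

In a generic cloud, distinct carriers have distinct radii. Also, the vectors $c_\sigma-y$, for the carriers $\sigma$ containing a point $y$, have distinct directions. Both claims follow by moving a point that belongs to only one of two carriers. We call a carrier of a generic cloud \emph{critical} if its radius is an endpoint. Critical carriers are unblocked.

\subsection{Clusters}

A cloud $Q$ is \emph{$\epsilon$-near} $Y$ if it is partitioned into nonempty \emph{clusters} $Q_y$, $y\in Y$, with every point of $Q_y$ within $\epsilon$ of $y$. A set $\tau\subseteq Q$ \emph{lies over} $\{y:\tau\cap Q_y\ne\emptyset\}$.

\begin{lemma}\label{lem:lead}
Let $Y$ be generic, let $\theta>0$, and let $\epsilon$ be sufficiently small. Let $Q$ be $\epsilon$-near $Y$, and let $\tau$ be an unblocked carrier of $Q$ that is not contained in a cluster. Then $\tau$ lies over an unblocked carrier $\sigma$ of $Y$, and $c_\tau\to c_\sigma$ as $\epsilon\to0$. Moreover, if $y\in\sigma$ and distinct points $x,x'\in Q_y$ satisfy
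\[
\ip{x'-x}{c_\sigma-y}\ge\theta|x'-x|,
\]
then $x\notin\tau$.
\end{lemma}

\begin{proof}
Consider the \v{C}ech case. Smallest enclosing balls vary continuously, and $\tau$ lies on the boundary of its ball. Since $Y$ has finitely many subsets, the same is true of $\sigma$ when $\epsilon$ is small. In a generic cloud this makes $\sigma$ a carrier. A point blocking $\sigma$ would give a point blocking $\tau$. The displayed inequality gives $|x'-c_\tau|<|x-c_\tau|$, so $x'$ would block $\tau$ if $x\in\tau$.

In the VR case the lens of $\tau$ lies over a subset of the lens of $\sigma$. So again $\sigma$ is unblocked. Suppose $\tau=xz$ lies over $\sigma=yy'$. We check that $|x'-w|<|x-z|$ for all $w$ in the lens, which is a contradiction. This is evident for $w\in Q_y$. For $w\in Q_{y'}$, the displayed inequality gives $|x'-w|<|x-w|$. For $w$ in a third cluster $Q_{y''}$, genericity gives the strict inequality $|y-y''|<|y-y'|$.
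\end{proof}

\begin{lemma}\label{lem:split}
Let $F$ be generic and $\epsilon$ sufficiently small. Let $Q$ be $\epsilon$-near $F$, with clusters of at most two points. Suppose that at most one unblocked carrier $\tilde\sigma$ of $Q$ lies over each carrier $\sigma$ of $F$. Then $\PH(Q)$ is obtained from $\PH(F)$ by moving each endpoint $\rho(\sigma)$ to $\rho(\tilde\sigma)$, and adding a degree zero bar $[0,|x-y|/2)$ for each two-point cluster $\{x,y\}$.
\end{lemma}

\begin{proof}
At small scales the complex of $Q$ is a disjoint union of vertices and edges, which gives the added bars. By Lemmas \ref{lem:end} and \ref{lem:lead}, all other endpoints are among the numbers $\rho(\tilde\sigma)$. These are separated from each other and from zero by a gap independent of $\epsilon$. An $\epsilon$-matching with $\PH(F)$ therefore matches all remaining bars, and sends $\rho(\sigma)$ to $\rho(\tilde\sigma)$.
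\end{proof}

\subsection{Rigidity Theory}

A graph is \emph{generically globally rigid} (GGR) in $\RR^d$ if the labeled edge lengths of a generic configuration determine it up to congruence. This property is preserved by adding a vertex with $d+1$ neighbors, and by taking the union of two GGR graphs with at least $d+1$ common vertices. The cone over a graph that is GGR in $\RR^j$ is GGR in $\RR^{j+1}$ \cite{CW}. We often use that a point is determined by its distances to $d+1$ affinely independent points. It is determined locally by its distances to $d$ points lying in linearly independent directions from it.

Write $m_G$ for the map recording the squared edge lengths of $G$, and $M_G$ for the complex Zariski closure of its image. Let $G$ be GGR in $\RR^d$ with $N\ge d+2$ vertices, and let $F$ be a generic configuration.
\begin{enumerate}
\item[(R1)] The framework $(G,F)$ is infinitesimally rigid \cite{AR}. Hence a configuration near $F$ whose edge lengths are within $\xi$ of those of $F$ is within $O(\xi)$ of a congruent copy of $F$.
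\item[(R2)] Every edge is in the support of an equilibrium stress \cite{Hen}, that is, of a linear relation among the differentials of the coordinates of $m_G$ at $F$.
\item[(R3)] If all edge lengths of $(G,F)$ occur among the distances of a configuration of $N$ points in $\RR^d$, then that configuration is isometric to $F$ \cite{GTT}.
\item[(R4)] If $H$ has no isolated vertices, and a bijection of edges identifies $M_G$ with $M_H$, then the bijection is induced by a graph isomorphism \cite{GGJ}.
\end{enumerate}

\section{Equations as Linkages}\label{sec:link}

We describe a linkage by the displacements of its joints. It has \emph{joints} $t_0=0,t_1,\ldots,t_M\in\RR^d$ and finitely many \emph{constraints}
\[
|t_j-t_i+b|=\ell,\qquad i\ne j,\quad b\in\QQ^d\setminus\{0\}.
\]
We call $(i,j,b)$ the \emph{type} of the constraint and $\ell$ its \emph{length}. We require the pairs $ij$ to form a connected graph.

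Homogenize the equations of $Z$ to quadratic forms in $\xi=(\xi_1,\ldots,\xi_{m+1})$, and let $\widehat Z$ be their zero set. Thus $Z=\{x:(x,1)\in\widehat Z\}$.

\begin{lemma}\label{lem:linkage}
There are a linkage with $\ell=|b|<3$ in every constraint, and an analytic map $T$ defined near $0\in\RR^{m+1}$, such that the solutions near $t=0$ are exactly the $T(\xi)$ with $\xi\in\widehat Z$ near $0$. We have $T(0)=0$ and $T_j(\xi)=\xi_je_1$ for $1\le j\le m+1$. The linkage can be computed in polynomial time. The vectors $b$ come from a fixed finite set, and every solution whose joints are smaller than an absolute constant has the stated form.
\end{lemma}

\begin{proof}
Identify the span of $e_1,e_2$ with $\mathbb C$, and put $C_\beta=\{z\in\mathbb C:|z+\beta|=|\beta|\}$. The constraints with $b=\beta,\beta+e_3,\ldots,\beta+e_d$ together say that $t_j-t_i\in C_\beta$. We use only conditions of this form, so all joints lie in $\mathbb C$.

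Given joints $p,q$ and $\RR$-independent $\beta,\beta'$, the conditions $w-p\in C_\beta$ and $w-q\in C_{\beta'}$ determine a new small joint $w$ uniquely and analytically. We start from joints $\xi_j$ and $y_{jk}$, $1\le j\le k\le m+1$, and create all others by this step. The equation $w=0$ is imposed by $w\in C_1\cap C_{\mathrm i}$.

\emph{Addition.} Given $p,q,r$, two steps give decompositions $q-p=\alpha_1+\alpha_2$ and $r-p=\alpha_3+\alpha_4$, with joints at $p+\alpha_1$ and $p+\alpha_3$. Here $\alpha_1,\ldots,\alpha_4$ lie on $C_1,C_{\mathrm i},C_{1+\mathrm i},C_{1-\mathrm i}$. By uniqueness, one step completes a parallelogram whose sides lie on two of these circles. Four such steps produce $q+r-p$. With repeated doubling, we can therefore form integer linear combinations and impose homogeneous linear equations.

\emph{Inversion.} Let $c\in\{1,\mathrm i\}$. Given $z$, create $w_\pm$ with $w_\pm\in C_{c(2\pm\mathrm i)}$ and $w_\pm-z\in C_{c(1\pm\mathrm i)}$. The numbers $W_\pm=c(2\pm\mathrm i)+w_\pm$ are the two solutions of $|W|^2=5$, $|W-(c+z)|^2=2$. Their sum is $(c+z)+3/\overline{(c+z)}$, so we can form
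\[
\iota_c(z):=w_++w_--z=3\bigl(1/\overline{(c+z)}-c\bigr).
\]

The condition $\iota_{\mathrm i}(z)\in C_{3\mathrm i/2}$ says that $z$ is real. For small real $z,y$, the equation $\iota_1(z)+\iota_1(-z)=2\iota_1(-y)$ says that $y=z^2$. So we can require the initial joints to be real, with $y_{jk}=(\xi_j+\xi_k)^2$. The equations of $\widehat Z$ are then linear in the $y_{jk}$.
\end{proof}

We add one \emph{special constraint}, of type $(0,m+1,3e_1)$ and length $3+\delta$, where $\delta>0$ will be chosen last. It says that $\xi_{m+1}=\delta$. Since $Z$ is bounded, for small $\delta$ the solutions in a fixed neighborhood of $0$ are exactly
\begin{equation}\label{eq:sol}
t(x)=T(\delta x,\delta),\quad x\in Z,\qquad\text{and}\qquad t(x)=O(\delta).
\end{equation}

\section{A Globally Rigid Frame}\label{sec:frame}

The frame has one long rigid piece for each joint. It depends only on $J$ and the types of the constraints, and not on $\delta$.

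\subsection{Rods}

Put $\epsilon_0=1/(10(d+2)^2)$. A \emph{sheared basis} $v_1,\ldots,v_d$ has $|v_j|=1$ for $j<d$, $|v_d|\ge100d$, and $\ip{v_i}{v_j}=-\epsilon_0$ for $i\ne j$. Write $1_S$ for the indicator vector of $S\subseteq\{1,\ldots,d\}$.

\begin{definition}
A \emph{row} is a family of points indexed by $k\in\{0,1,2,3\}\times\{0,1\}^{d-1}$ whose squared distances, after a common rescaling, differ by less than $\epsilon_0/2$ from those of the points $\sum k_jv_j$, for some sheared basis. Its two \emph{plates} are given by $k_d=0$ and $k_d=1$. Its three \emph{cells} are the unit cubes of the index set. Its \emph{edges} are the pairs with indices $k$ and $k+1_S$, for $S\neq\emptyset$. A \emph{rod} is a sequence of disjoint plates in which any two consecutive plates form a row.
\end{definition}

The edges are those of the Freudenthal triangulation. The cells of a rod form an array three cells wide, and adjacent cells share $2^{d-1}\ge d+1$ points.

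\begin{lemma}\label{lem:ggr}
The edges of any connected set of cells of a rod form a GGR graph.
\end{lemma}

\begin{proof}
By gluing, it suffices to treat one cell. Its graph is the comparability graph of the subsets of $\{1,\ldots,d\}$. Take a maximal flag of subsets, together with all subsets lying between two of its members that differ by three elements. These span a $6$-cycle coned $d-1$ times. This graph is GGR in $\RR^d$, because a cycle is GGR in $\RR$. Two maximal flags differing in one member lie in such a subgraph, and all maximal flags are connected by such changes. A maximal flag has $d+1$ members, so gluing finishes the proof.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $xy$ be an edge of a row in a generic cloud, and suppose that its lens is contained in the row. Then $\rho(xy)$ is an edge endpoint. If the indices of $x$ and $y$ differ in only one coordinate, the lens is empty.
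\end{lemma}

\begin{proof}
Identify points with their indices, so that $y=x+1_S$. In the model row, an index difference $k$ has squared length $\sum_j|v_j|^2k_j^2-\epsilon_0\sum_{i\ne j}k_ik_j$, and the second term has absolute value at most $1/10$. Let $\Phi=\{x+1_{S'}:S'\subseteq S\}$. Allowing for the tolerance, we obtain two facts.
\begin{enumerate}
\item[(i)] Pairs in the cube $\Phi$ that are not antipodal are shorter than $xy$.
\item[(ii)] A pair whose difference $k\ne\pm1_S$ has $k_j\ne0$ for all $j\in S$ is longer than $xy$.
\end{enumerate}
Indeed, in (ii) either the first term is larger by at least $1$, or $k$ is a vector of mixed signs supported on $S$ and the shear adds at least $4\epsilon_0$.

Let $L$ be the link of $xy$ when it enters the VR filtration. By (i) and (ii), $\Phi\setminus\{x,y\}$ spans in $L$ the boundary $\Sigma$ of a cross-polytope, a sphere of dimension $2^{|S|-1}-2$. Map each index to the nearest index in $\Phi$, coordinate by coordinate. By (ii), no vertex of $L$ goes to $x$ or $y$, and no edge of $L$ goes to an antipodal pair. So $L$ retracts onto $\Sigma$. In particular $L$ is empty when $|S|=1$. No other edge enters at the same time, so the relative homology of this step is the reduced homology of $L$ shifted by two. It is nonzero in degree $2^{|S|-1}\le 2^{d-1}$, which proves the VR case.

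For \v{C}ech, let $w=x+k$ be a third point of the row. In the model,
\[
\ip{w-x}{w-y}=\sum_j|v_j|^2k_j\bigl(k_j-(1_S)_j\bigr)-\epsilon_0\sum_{i\ne j}k_i\bigl(k_j-(1_S)_j\bigr).
\]
If $w\notin\Phi$, the first sum is at least $1$ and dominates. If $k=1_{S'}$ with $\emptyset\ne S'\subsetneq S$, the value is $\epsilon_0|S'||S\setminus S'|\ge\epsilon_0$. The tolerance changes it by less than $3\epsilon_0/4$. So $xy$ is clear, and Lemma \ref{lem:end} applies.
\end{proof}

\subsection{Beads and Ports}

We next coil a rod inside a ball so that it exposes a separate point in each of several given directions. Let $a$ be the point of index $0$ in an interior plate of a rod $B$. For $2\le j\le d-1$, let $f_j$ be the point of index $1_{\{j\}}$ in that plate. Let $f_+$ and $f_-$ be the points of index $0$ in the next and previous plates. Put $V=\operatorname{span}\{f_j-a:2\le j\le d-1\}$.

\begin{definition}
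The point $a$ is a \emph{port} of $B$ for the unit vector $s$ if there is a unit vector $\nu$ with $\ip{\nu}{s}>0$ such that:
\begin{enumerate}
\item[(P1)] $\ip{s}{w-a}<0$ for all $w\in B\setminus\{a\}$;
\item[(P2)] $\ip{\nu}{w-a}$ is zero for $w\in\{f_2,\ldots,f_{d-1},f_+\}$ and negative for all other $w\in B\setminus\{a\}$;
\item[(P3)] the projection $\bar f$ of $f_+-a$ to $V^\perp$ has $\ip{s}{\bar f}<0$, and the reflection $\nu^*$ of $\nu$ in the hyperplane $V+\RR s$ has $\ip{\nu^*}{f_--a}>0$.
\end{enumerate}
\end{definition}

Being a port is an open condition on $B$ and $s$, since $\nu$ is the normal of a simplicial facet of the convex hull. Fix a sheared basis with $|v_d|=100d$, with $v_1,\ldots,v_{d-1}\in e_d^\perp$ and $\ip{v_d}{e_d}>0$. Let $\Pi\subset e_d^\perp$ be its first model plate.

\begin{lemma}\label{lem:bead}
Let $s_-,s_+,s_1,\ldots,s_p$ be distinct unit vectors, and let $R_\pm$ be rotations with $R_\pm e_d=\pm s_\pm$. For all small $h>0$ there is a rod $B$ in the ball of radius $2$, called a \emph{bead}, such that:
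\begin{enumerate}
\item its first and last plates are $s_-+hR_-\Pi$ and $s_++hR_+\Pi$, and they are exactly the sets on which $\ip{s_-}{\cdot}$ and $\ip{s_+}{\cdot}$ are maximal in $B$;
\item the lens in $B$ of every edge is contained in its row;
\item it has a port for each $s_i$, and the ports are at least ten plates from each other and from the ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth embedded arc $\gamma$ in the closed unit ball from $s_-$ to $s_+$, with tangent directions $R_\pm v_d$ at its ends. Let it meet the unit sphere exactly at its ends and at the $s_i$. Choose rotations $R$ smoothly along $\gamma$, equal to $R_\pm$ at the ends, with $Rv_d$ pointing along $\gamma$. At $s_i$ we also require $Rv_2,\ldots,Rv_d\perp s_i$ and $\ip{Rv_1}{s_i}<0$. Place plates $\gamma+hR\Pi$ along the arc at spacing $h|v_d|+O(h^2)$, including one at each marked point. Consecutive plates differ from a model row of scale $h$ by $O(h^2)$. For small $h$ they form a rod satisfying (1). It satisfies (2) because the spacing is much larger than the diameter of a plate.

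Fix $s=s_i$, and call $\ip{s}{\cdot}$ height. The plate at a point $\gamma$ of the arc has height at most
\[
1-\tfrac12|\gamma-s|^2+O(h|\gamma-s|)\le1+O(h^2).
\]
Let $a=s$, and move $f_\pm$ by $O(h^2)$ to $a\pm hRv_d$. Raise $a$, the $f_j$ and $f_\pm$ by $\epsilon_1h$, with $\epsilon_1$ a constant small enough to preserve the rows. These $d+1$ points are now the highest in $B$. Next lower $f_+$ by a much smaller amount $\epsilon_2$. Then $\bar f=\beta e-\epsilon_2s$, where $\beta>0$ and $e$ is a unit vector orthogonal to $V$ and $s$. Take $\nu$ proportional to $\beta s+\epsilon_2e$, so that $\nu^*$ is proportional to $\beta s-\epsilon_2e$. Since $\ip{e}{f_--a}=-\beta$, conditions (P2) and (P3) hold. Raising $a$ by a still smaller amount gives (P1).
\end{proof}

\subsection{Assembling the Frame}

We first make a coarse cloud $Y$. For each constraint, of type $(i,j,b)$, take $\binom{d+2}{2}$ \emph{groups} of \emph{junctions} of that type. A group consists of one junction called a \emph{link} and $d+2$ called \emph{braces}. For each $j\in J$, take one extra brace of type $(0,j,e_1)$. Place the junctions at $10e_1,20e_1,\ldots$.

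A junction $o$ of type $(i,j,b)$ has $2d+2$ \emph{anchors} $o\pm z_0,\ldots,o\pm z_d$. Here the $z_l$ are the vertices of a regular simplex inscribed in the unit sphere, none orthogonal to $b$. Distinct anchors have squared distance at least $2-2/d>1$. The $d+1$ anchors $w$ with $\ip{w-o}{b}<0$ are assigned to joint $i$, and the others to joint $j$.

For each joint choose a smooth embedded arc, its \emph{wire}, that passes through its anchors and otherwise avoids the closed unit balls about the junctions. Each wire visits its anchors in any one group consecutively. The wire of joint $0$ also passes through $15e_1,25e_1,\ldots$. Since $d\ge3$, the wires can be taken disjoint. Sample them densely, including all the named points, and call consecutive samples a \emph{wire edge}. Let $Y$ be a small generic perturbation of the samples and junctions.

Wire edges and junction--anchor pairs have empty lenses in $Y$. No unblocked carrier of $Y$ consists only of junctions. Indeed, the junctions are nearly collinear, so such a carrier is a pair, and a sample between the two junctions blocks it.

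For each sample $y$, apply Lemma \ref{lem:bead}, with a common $h$. Take $s_\pm$ to be the directions to the next and previous samples, choosing a missing one generically at the end of a wire. Take the $s_i$ to be the directions of $c_\sigma-y$, for all carriers $\sigma\ni y$ of $Y$ other than wire edges. Use the same rotation at the two ends of each wire edge. Replace $y$ by $y+\lambda B_y$, for a small $\lambda>0$.

Across a wire edge, two end plates now face each other. They are translates of each other, orthogonal to the edge. The component $v'$ of $v_d$ in $e_d^\perp$ is determined by the equations $\ip{v_d}{v_j}=-\epsilon_0$, and so does not depend on $|v_d|$. Translate the beads by $O(\lambda)$, successively along each wire, so that facing plates have lateral offset $\lambda hRv'$. They then form a row with a very long last basis vector. The beads of joint $i$ thus form one rod, \emph{rod $i$}.

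The frame $F$ is a very small generic perturbation of the rods and junctions. Let $N=|F|$. From now on, an anchor of $o$ means the port facing $o$ in the bead that replaced that anchor. Let $G$ be the graph on $F$ formed by the rod edges and the junction--anchor pairs.

\begin{proposition}\label{prop:frame}
The frame has the following properties.
\begin{enumerate}
\item The graph $G$ is GGR, and the radius of each of its edges is an edge endpoint of $\PH(F)$.
\item An unblocked carrier not contained in one rod consists of ports and junctions, and contains a port. A port $a$ lies in at most one unblocked carrier $\sigma$ not contained in its bead. If there is one, $a$ is a port of its bead for the direction of $c_\sigma-a$.
\item For every $\epsilon>0$ there is an $\epsilon'>0$ such that any cloud of $N$ points whose barcode is within $\epsilon'$ of $\PH(F)$ is, after an isometry, $\epsilon$-near $F$.
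\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each rod together with the junctions anchored to it is GGR. The graphs for two joints that share a constraint have more than $d+1$ common junctions, and the linkage is connected. So $G$ is GGR.

When $\lambda$ is small, the lens of an edge between two beads meets no other bead and no junction. By Lemma \ref{lem:bead}(1), it meets those two beads only in the facing plates. Indeed, the edge exceeds the distance between the hyperplanes of the plates by $O(\lambda^2)$, whereas the other points lie behind the plates by an amount of order $\lambda$. So Lemma \ref{lem:crit} applies to every rod edge. By (P1), junction--anchor pairs have empty lenses.

(2) Apply Lemma \ref{lem:lead} to $Y$, with $\theta$ chosen from the shapes of the beads before $\lambda$ is chosen. An unblocked carrier $\sigma$ of $F$ that is not contained in a bead lies over an unblocked carrier $\bar\sigma$ of $Y$. If $\bar\sigma$ is a wire edge, then $\sigma$ lies in the two facing plates. Otherwise, by (P1), $\sigma$ consists of the junctions of $\bar\sigma$ and the ports made for $\bar\sigma$. The last claim follows because $c_\sigma$ is close to $c_{\bar\sigma}$.

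(3) Suppose $\PH(Q_l)\to\PH(F)$ with $|Q_l|=N$. The degree zero barcodes bound the diameters, so after translations a subsequence converges. By (1) and Lemma \ref{lem:end}, every edge length of $(G,F)$ is a distance in the limit. By (R3), the limit is isometric to $F$.
\end{proof}

\section{Splitting the Frame}\label{sec:split}

We use three scales $\eta\gg\zeta\gg\delta$. Each is sufficiently small in terms of all earlier choices, and $\zeta\le\eta^2$. Implied constants do not depend on them.

\subsection{Links and Compensators}

To each link $o$ of type $(i,j,b)$ we add a second point $o+\eta b$. We divide the resulting cloud into \emph{bodies}. Rod $i$ belongs to body $i$. At a link, $o$ belongs to body $i$ and $o+\eta b$ to body $j$. A brace of type $(i,j,b)$ belongs to body $j$.

For a carrier $\sigma$ of $F$, form $\hat\sigma$ by replacing each link $o\in\sigma$ with $o+\eta b$ whenever $\ip{b}{c_\sigma-o}>0$. This inner product is nonzero by genericity. Call $\sigma$ \emph{mixed} if it is critical and $\hat\sigma$ meets more than one body. The edges of $G$ at a link are not mixed. At a brace of type $(i,j,b)$, the edges to rod $i$ are mixed and those to rod $j$ are not.

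The mixed carriers are the unwanted constraints. In each one choose a port $a$, call it a \emph{compensator}, and write $\sigma_a$ for the carrier. By Proposition \ref{prop:frame}(2) this is possible, and every other unblocked carrier containing $a$ lies in the bead of $a$. For each $j\in J$, we call one anchor on rod $0$ of the extra brace the \emph{stop} for $j$. It is a compensator.

Each compensator $a$ receives a second point $a+\zeta u$. Let $s$ be the direction of $c_{\sigma_a}-a$, and let $\nu$ be as in (P2). We first note that
\begin{equation}\label{eq:behind}
\ip{\nu}{c_\tau-a}<0
\end{equation}
for every carrier $\tau\ni a$ in the bead other than the pairs $af_2,\ldots,af_{d-1},af_+$. This follows from (P2) if $\tau$ is not contained in $\{a,f_2,\ldots,f_{d-1},f_+\}$. If it is so contained, write $c_\tau-a=\sum_{w\in\tau\setminus\{a\}}\mu_w(w-a)$, with $\mu_w>0$ and $\sum\mu_w<1$. The vectors $w-a$ have pairwise negative inner products, and $\ip{c_\tau-a}{w-a}=|w-a|^2/2$. Hence each $\mu_w\ge1/2$, and $\tau$ is a pair.

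Put $\vartheta=\zeta/2$ for VR and $\vartheta=0$ for \v{C}ech. Choose the unit vector $u=u_a$ so that:
\begin{enumerate}
\item[(U1)] $\ip{u}{f_j-a}>0$ for $2\le j\le d-1$, and each of the two cells containing $a$ has an equilibrium stress $\omega$ with $\sum_j\omega_{af_j}\ip{u}{f_j-a}\ne0$;
\item[(U2)] $\ip{u}{f_+-a}=\vartheta$ if $a$ is a stop, and $\ip{u}{f_+-a}<0$ otherwise;
\item[(U3)] $u$ is so close to $\nu$ that $\ip us>0$, that \eqref{eq:behind} holds for $u$, and that the reflection $u^*$ of $u$ in $V+\RR s$ has $\ip{u^*}{f_--a}>0$.
\end{enumerate}
This is possible by (R2) and the linear independence of the vectors $f_j-a$ and $f_+-a$. We choose $u$ before the three scales. At a VR stop we first take $\vartheta=0$ and later adjust $u$ by $O(\zeta)$.

Let $\Gamma_a$ be the circle of unit vectors with the same projection to $V$ as $u$. As $u'$ runs over $\Gamma_a$, the point $a+\zeta u'$ keeps its distances to $a,f_2,\ldots,f_{d-1}$. The tangent to $\Gamma_a$ at $u$ is close to the direction of $\bar f$. By (P3) we may therefore also assume:
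\begin{enumerate}
\item[(U4)] along $\Gamma_a$, the functions $\ip{u'}{s}$ and $\ip{u'}{f_+-a}$ have nonzero derivatives of opposite signs at $u$.
\end{enumerate}

For a critical carrier $\sigma$ of $F$, let $\tilde\sigma$ be $\hat\sigma$, except that a compensator $a$ is replaced by $a+\zeta u_a$ when $\sigma$ is one of $\sigma_a,af_2,\ldots,af_{d-1}$. Put $r_\sigma=\rho(\tilde\sigma)$.

\begin{definition}
The barcode $D$ is obtained from $\PH(F)$ by moving each endpoint $\rho(\sigma)$ to $r_\sigma$ and adding bars in degree zero: one bar $[0,\zeta/2)$ for each compensator, and one bar $[0,\eta\ell/2)$ for each link, where $\ell$ is the length of its constraint.
\end{definition}

\subsection{The Clouds $P(x)$}

Given $t=(t_i)$, translate body $i$ by $\eta t_i$. For a compensator $a$ and $|u'|\le1$, let $\sigma_a(t,u')$ be the resulting position of $\hat\sigma_a$, with $a$ moved by a further $\zeta u'$.

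\begin{lemma}\label{lem:signal}
Let $x\in Z$ and $t=t(x)$. Then $\rho(\sigma_a(t,0))>r_{\sigma_a}$. The equation $\rho(\sigma_a(t,u'))=r_{\sigma_a}$ has exactly two solutions $u'\in\Gamma_a$. One solution $u_a(x)$ is continuous in $x$ and tends uniformly to $u$ as $\delta\to0$. The other has $\ip{u'}{f_--a}$ greater than a positive constant. If $a$ is the stop for $j$, then $\vartheta-\ip{u_a(x)}{f_+-a}$ has the same sign as $x_j$.
\end{lemma}

\begin{proof}
The radius is an analytic function near the carrier $\sigma_a$. Its gradient with respect to $a$ is $-\kappa s$, where $\kappa>0$ is the barycentric coordinate of the center at $a$. Hence
\[
\frac{\rho(\sigma_a(t,u'))-r_{\sigma_a}}{\kappa\zeta}=\ip{u-u'}{s}+O(\eta+\delta/\zeta),
\]
and the derivative of the error in $u'$ obeys the same bound. Taking $u'=0$ gives the first claim. On $\Gamma_a$ the main term has exactly two zeros, $u$ and $u^*$, and both are simple. So there is exactly one solution near each, and at $t=0$ the first is $u$. Now apply (U3) and the implicit function theorem.

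At a stop, $\sigma_a=ao$ with $\ip{o-a}{e_1}>0$, and the equation fixes $|o+\eta\delta x_je_1-a-\zeta u'|$. This distance increases with $x_j$. By (U4) it also increases with $\ip{u'}{f_+-a}$ along $\Gamma_a$ near $u$. The last claim follows from (U2).
\end{proof}

For $x\in Z$, let $P(x)$ consist of the bodies, translated by the vectors $\eta t_i(x)$, together with one point at offset $\zeta u_a(x)$ from each translated compensator $a$.

\begin{proposition}\label{prop:exist}
For $x\in Z$, we have $\PH(P(x))=D$ if and only if $x\in X$.
\end{proposition}

\begin{proof}
The cloud $P(x)$ is $O(\eta)$-near $F$. By Lemma \ref{lem:lead}, its unblocked carriers between clusters lie over unblocked carriers $\sigma$ of $F$. In a two-point cluster $Q_y$ they use only the point that is further in the direction $c_\sigma-y$, provided that the direction of the cluster is bounded away from being orthogonal to $c_\sigma-y$. At a link this is the point chosen in $\hat\sigma$. At a compensator, by (U1)--(U3), it is the added point for $\sigma_a,af_2,\ldots,af_{d-1}$, and the original point for all other carriers. The only case not covered is $\sigma=af_+$ at a stop.

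Consider the stop for $j$, with added point $y=a+\zeta u_a(x)$. The lens of $af_+$ in $F$ is empty by Lemma \ref{lem:crit}, so only $a,y,f_+$ are involved.

Suppose $x_j<0$. For VR, Lemma \ref{lem:signal} gives $|y-f_+|<|a-f_+|$. For \v{C}ech it gives $0<\ip{u_a(x)}{f_+-a}<\zeta/2$, so the angle at $a$ is acute and $|y-f_+|>|a-f_+|$. In both cases $yf_+$ is clear. Its radius is close to $r_{af_+}=\rho(af_+)$ but different from it, and so is not an endpoint of $D$. Thus $\PH(P(x))\ne D$.

Suppose $x_j>0$. Then $|y-f_+|>|a-f_+|$ for VR, and the angle at $a$ is obtuse for \v{C}ech. In both cases $a$ blocks $yf_+$, and $\{a,y,f_+\}$ is not a carrier. So $af_+$ is the only unblocked carrier over $af_+$.

If $x_j>0$ for all $j\in J$, Lemma \ref{lem:split} now applies. It replaces each endpoint $\rho(\sigma)$ by the radius of the current position of $\tilde\sigma$. The same formula holds when some $x_j$ vanish: move the added points at those stops slightly to the side just considered, and pass to the limit by stability. Each of these radii equals $r_\sigma$. For mixed $\sigma$ this is the definition of $u_a(x)$. For $\sigma=af_j$ it holds because $u_a(x)\in\Gamma_a$. In all other cases $\tilde\sigma$ has only been translated. The short bars are those of $D$, because $t(x)$ solves the linkage.
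\end{proof}

\section{The Whole Fiber}\label{sec:fiber}

\begin{proposition}\label{prop:all}
Every cloud $Q$ in $\RR^d$ with barcode $D$ is isometric to $P(x)$ for some $x\in X$.
\end{proposition}

\begin{proof}
A minimal spanning tree of $Q$ has one edge of length $\eta\ell$ for each link, one of length $\zeta$ for each compensator, and $N-1$ long edges. Deleting the long edges leaves $N$ clusters of diameter $O(\eta)$. Choose one point in each. By stability the chosen points have barcode within $O(\eta)$ of $\PH(F)$. By Proposition \ref{prop:frame}(3), we may assume that $Q$ is $\epsilon$-near $F$, where $\epsilon$ is as small as we wish and is fixed before $\eta$.

For each edge $vw$ of $G$, the number $r_{vw}$ is an edge endpoint of $D$. The distances in $F$ are distinct, so by Lemma \ref{lem:end} some points of $Q_v$ and $Q_w$ are at distance exactly $2r_{vw}$. We say that they \emph{realize} $vw$. For edges not incident to a link, $2r_{vw}=|v-w|+O(\zeta)$.

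\medskip\noindent\emph{Step 1: the larger pairs are at the links.}
Call a cluster \emph{large} if it contains a tree edge of length $\eta\ell$. All others have diameter $O(\zeta)$. The \emph{site} of a link $o$ consists of its group and, on each of its two rods, the shortest run of beads containing the anchors of the group. Different sites are disjoint.

Suppose that $Q_o$ is not large, and that the site has at most one large cluster, at $v$. Discard $o$, the point $v$, and all cells containing $v$. At most one anchor then lies in no remaining cell. If it belongs to a brace, discard that brace too. The remaining cells of each run are connected, since rods are three cells wide. At least $d+1$ braces remain, with all their anchors. So the remaining graph is GGR. By (R1), there is an isometry $g$ such that $Q_w$ is within $O(\zeta)$ of $g(w)$ for each of its vertices $w$.

At least $d$ anchors of $o$ remain on each rod. Those on one rod place $Q_o$ within $O(\zeta)$ of $g(o)$. Those on the other place it within $O(\zeta)$ of $g(o+\eta b)$. This is impossible.

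Thus every site has a large cluster at its link or has at least two large clusters. There are only as many tree edges of the lengths $\eta\ell$ as there are sites. So the large clusters are exactly those at the links.

\medskip\noindent\emph{Step 2: the rods are rigid.}
Let $a$ be a compensator, and take either cell containing it. Suppose that all clusters of this cell are single points. They realize its edges with the lengths they have in $F$, except that the squared length of $af_j$ changes by $-2\zeta\ip{u}{f_j-a}+\zeta^2$. By (R1), they are within $O(\zeta)$ of a congruent copy of the cell. Any equilibrium stress therefore pairs with the changes of squared length to give $O(\zeta^2)$. This contradicts (U1).

So both cells containing $a$ have a cluster with more than one point. These pairs of cells are disjoint for different compensators, and $|Q|-N$ is the number of links plus the number of compensators. We conclude that each link has a cluster of exactly two points. For each compensator $a$ there is exactly one further two-point cluster. It has diameter $\zeta$ and lies in both cells, hence in the plate of $a$. All other clusters are single points.

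In the two rows containing the plate of each compensator, discard the first two cells. The remaining cells of rod $i$ are connected, have only single points, and have exactly their edge lengths from $F$. By Lemma \ref{lem:ggr} there is an isometry $g_i$ with $Q_w=\{g_i(w)\}$ on these cells. They cover every plate without a compensator.

A point $w$ of an interior plate has $2^p+2^q$ neighbors in the two adjacent plates. Here $p$ and $q$ count the plate coordinates of $w$ that can increase and decrease. Since $p+q\ge d-1$, this is at least $d+1$. The corresponding edges keep their lengths from $F$. Hence $Q_w=\{g_i(w)\}$ for \emph{every} single-point cluster of rod $i$. Likewise, a brace $o$ in body $i$ has $Q_o=\{g_i(o)\}$.

\medskip\noindent\emph{Step 3: the rods solve the linkage.}
Let $o$ be a link of type $(i,j,b)$. Applying (R1) to its site without $o$ gives $g_i^{-1}g_j=\mathrm{id}+O(\zeta)$. One point of $Q_o$ realizes at least $d+1$ of the $2d+2$ edges at $o$. Write it as $g_i(o+\eta z)$. Then $z=O(1)$, and each edge $ow$ that it realizes gives
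\[
\ip{z}{w-o}=O(\eta)\quad(w\text{ on rod }i),\qquad \ip{z-b}{w-o}=O(\eta)\quad(w\text{ on rod }j).
\]
Any $d+1$ of these equations that include both kinds are inconsistent for small $\eta$. Indeed, the determinant of the augmented linear system is a nonzero polynomial in the vectors $w-o$. To see this, let two vectors of different kinds coincide, not orthogonal to $b$, and let the others complete them to a basis.

So this point realizes exactly the $d+1$ edges to one rod, and the other point realizes the edges to the other rod. Therefore $Q_o=\{g_i(o),g_j(o+\eta b)\}$.

The diameter of $Q_o$ is $\eta|b|+O(\zeta)$, and it is $\eta$ times the length of some constraint. Constraints with equal $|b|$ have equal lengths, because only the special one has $|b|=3$. Hence
\[
|g_j(o+\eta b)-g_i(o)|^2=\eta^2\ell^2,
\]
where $\ell$ is the length of the constraint of $o$. The left side is a quadratic polynomial in $o$. The equation holds at the $\binom{d+2}2$ generic links of this constraint, so it holds identically. Its quadratic part shows that $g_i$ and $g_j$ have the same linear part.

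Apply $g_0^{-1}$ to $Q$. Since the linkage is connected, each $g_i$ is now a translation by some $\eta t_i$ with $t_i=O(\zeta/\eta)$. The last display says that $t$ solves the linkage. By \eqref{eq:sol}, $t=t(x)$ for some $x\in Z$.

\medskip\noindent\emph{Step 4: the compensators are determined.}
Fix a compensator $a$, and use $a,f_j,f_\pm$ also for the translated points. By Lemmas \ref{lem:end} and \ref{lem:lead}, $r_{\sigma_a}$ is the radius of an unblocked carrier $\tau$ of $Q$ over $\sigma_a$. Outside $Q_a$, it agrees with $\sigma_a(t,0)$. It cannot contain the point $a$, for then $\rho(\tau)\ge\rho(\sigma_a(t,0))>r_{\sigma_a}$. By Step 2, $Q_a$ must therefore be the two-point cluster of its plate.

There are $2^{d-1}+1\ge2d-1$ edges from $a$ to the adjacent plates. One point of $Q_a$ realizes at least $d$ of them, and so equals $a$. The other point $y=a+\zeta u'$ must realize the shortened edges $af_j$, which gives $u'\in\Gamma_a$. Also $\tau=\sigma_a(t,u')$, so $u'$ is one of the two solutions in Lemma \ref{lem:signal}.

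For the second solution, $yf_-$ would be shorter than $af_-$ and would have empty lens. Its radius would be an endpoint close to $r_{af_-}$ and different from it, which is impossible. Thus $u'=u_a(x)$, and $Q=P(x)$. Finally, $x\in X$ by Proposition \ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Order the points so that the $j$th belongs to rod $j$, for $j\le m$, and put $c=\eta\delta$. By Propositions \ref{prop:exist} and \ref{prop:all}, the map in the theorem is a continuous surjection. An isometry from $P(x)$ to $P(x')$ preserves every cluster, because the distances of $F$ are distinct. It therefore fixes the single-point clusters of rod $0$, which affinely span $\RR^d$. So it is the identity and $x=x'$. The map is thus a bijection. It is proper because $X$ is compact, and so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
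Every fiber is semialgebraic \cite{BHLLT}, and is closed in $\PC$ by stability. The barcode $D_0$ confines all distances to a compact subinterval of $(0,\infty)$. So squared distances identify $\PH^{-1}(D)/E(d)$ with a compact semialgebraic set. Generators of the ring of $S_n$-invariant polynomials do the same for $\mathcal M_d(D)$. Such a set has a finite triangulation \cite{BCR}.

Conversely, after barycentric subdivision, a finite simplicial complex is the flag complex of a graph on $\{1,\ldots,m\}$. Radial projection identifies it with
\[
\Bigl\{x\in\RR^m:\ \sum x_i^2=1,\quad x_ix_j=0\text{ for each non-edge }ij,\quad x_i\ge0\text{ for all }i\Bigr\}.
\]
Apply Theorem \ref{thm:alg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Build a frame with one junction $o$ and one wire through all its anchors. Make one anchor $a$ a compensator that is not a stop, with $\sigma_a=ao$. Put $y=a+\zeta u$ and $P=F\cup\{y\}$. We can choose $u$ and $\zeta$ so that $P$ is generic.

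As in Proposition \ref{prop:exist}, the barcode of $P$ is that of $F$ with the endpoints $\rho(ao)$ and $\rho(af_j)$ moved and one short bar added. Steps 2 and 4 above show that $P$ is identifiable, the position of $o$ being fixed by its other anchors. The critical edges at $y$ join it to $a,o,f_2,\ldots,f_{d-1}$. Reflecting $y$ in the hyperplane through these $d$ points shows that $(G_P,P)$ is not globally rigid. Both properties are semialgebraic over $\QQ$, so they hold in a neighborhood of the generic cloud $P$.
\end{proof}

\section{The Complexity of the Inverse Problem}\label{sec:cx}

We now take $J=\emptyset$, and replace generic points by random rational points. We use two standard estimates. Their constants depend only on the function in question.
\begin{enumerate}
\item[(E1)] Let $\mu$ be a function that is semialgebraic over $\QQ$ and positive at generic points. There is a nonzero integer polynomial $\psi$ with $\mu(z)\ge|\psi(z)|/(C(1+|z|)^C)$ wherever $\psi(z)\ne0$. This follows from a polynomial equation satisfied by $\min(\mu,1)$.
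\item[(E2)] Let $\psi$ be a nonzero polynomial. In a cube of side $\alpha\le1$ within distance $R\ge1$ of the origin, the proportion of points with $|\psi|\le\xi$ is at most $C(R/\alpha)^C\xi^{1/C}$. This is a form of the Remez inequality \cite{BG}.
\end{enumerate}
We apply these only to a finite list of functions, depending on $d$, each of boundedly many points.

The main difficulty is Proposition \ref{prop:frame}(3), which we proved by compactness. We replace that proof by a counting argument. Let $L\ge N$, and let $U\subset[-2^L,2^L]^{dN}$ be a cube of side $2^{-L}$. In the next lemma, $\poly$ denotes a polynomial in $L$ depending only on $d$.

\begin{lemma}\label{lem:count}
Let $G$ be the graph of a frame. There is an $\epsilon=2^{-\poly}$ such that a uniformly random point $F$ of the grid of mesh $\epsilon$ in $U$ has the following property with probability at least $9/10$. Let $0\le\xi\le\epsilon$, and let $Q$ be a configuration of $N$ points of diameter at most $2^{3L}$. If every squared edge length of $(G,F)$ is within $\xi$ of a squared distance of $Q$, then $Q$ is within $2^{\poly}\xi$ of an isometric copy of $F$.
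\end{lemma}

\begin{proof}
A \emph{piece} is a copy of the graph of a cell, or of $K_{d+3}$ minus an edge. Both are GGR. We can turn $G$ into a complete graph in at most $N^2$ steps, each of which adds the missing edges on the vertices of a piece already present. Indeed, first complete the cells. Pieces of the second kind then merge any two cliques sharing $d+1$ vertices, which covers every gluing in Proposition \ref{prop:frame}(1).

At a generic configuration of a piece, errors of at most $\xi\le1$ in the squared edge lengths cause errors of at most $A\xi$ in all squared distances. This follows from global rigidity, (R1) and compactness. The best $A$ is a semialgebraic function of the configuration, so (E1) applies to $1/A$.

Consider also the finitely many edge bijections between a graph $\Delta$, which is a piece or $K_{d+2}$, and a graph $H$ without isolated vertices. Whenever $M_\Delta\ne M_H$, fix an integer polynomial $\psi$ that vanishes on exactly one of them.

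By (E1), (E2) and a union bound, there is an $A=2^{\poly}$ such that, on every sufficiently fine grid, $F$ is \emph{good} with probability at least $19/20$. Here good means three things. The constant $A$ works for all pieces. Gaps between squared distances, and volumes of $d$-simplices, are at least $1/A$. Each nonzero polynomial $\psi\circ m_\Delta$ has absolute value at least $1/A$ on all tuples of distinct points of $F$.

For good $F$, completing the pieces in turn proves the labeled statement:
\begin{equation}\label{eq:lip}
|m_G(Q)-m_G(F)|_\infty\le\xi\ \Longrightarrow\ Q\text{ is within }2^{\poly}\xi\text{ of a congruent copy of }F.
\end{equation}
Here and below, the polynomials do not depend on the choice of $\epsilon$.

Now let $F$ be good, and let $\chi$ send each edge of $G$ to a pair of $Q$ with the same squared length up to $\epsilon$. We go through the completion steps, extending $\chi$ with errors at most $A^{N^2}\epsilon$. It stays injective because $F$ is good. At a piece $\Delta$, we test whether $\chi$ identifies $M_\Delta$ with $M_H$, where $H=\chi(\Delta)$. If so, (R4) gives a vertex map on $\Delta$, and we use it to define $\chi$ on the new edges. At the end we apply the same test to every $K_{d+2}$. If all tests succeed, the vertex maps of these cliques agree, since the image of a vertex is the common point of the images of two edges at it. Then $\chi$ comes from a bijection of vertices, and \eqref{eq:lip} gives the conclusion.

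Suppose that a test fails. The corresponding $\psi$ cannot vanish on $M_H$, since then $|\psi(m_\Delta(F))|\le2^{\poly}\epsilon$. So it vanishes on $M_\Delta$, and
\begin{equation}\label{eq:deg}
|\psi(m_H(Q))|\le2^{\poly}\epsilon,
\end{equation}
where $\psi\circ m_H$ is a nonzero polynomial invariant under isometries. We count the good grid points $F$ for which this happens for some $Q$ and $\chi$.

Put $e=\binom{d+1}2$. Move the first $d$ points of $Q$ into standard position, so that $Q$ lies in a coordinate subspace of dimension $dN-e$. By (E2), the $Q$ satisfying one of the inequalities \eqref{eq:deg} are covered by $2^{\poly}\epsilon^{c+e-dN}$ cubes of side $\epsilon$, with $c=c(d)>0$. There are at most $N^{2N^2}$ maps $\chi$. A cube and a map determine $m_G(F)$ up to $2^{\poly}\epsilon$. By \eqref{eq:lip}, they confine $F$ to within $2^{\poly}\epsilon$ of one $E(d)$-orbit, which leaves $2^{\poly}\epsilon^{-e}$ grid points. The total is $2^{\poly}\epsilon^{c-dN}$, while the grid has about $2^{-LdN}\epsilon^{-dN}$ points. The ratio is below $1/20$ for a suitable $\epsilon=2^{-\poly}$.
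\end{proof}

\begin{proposition}\label{prop:eff}
Fix $d$ and $k\ge k_0$, and let $J=\emptyset$ and $Z\subseteq[-1,1]^m$. A randomized polynomial time algorithm computes rational $F,u_a,\eta,\zeta,\delta$, and the squared endpoints of $D$ in degrees at most $k$. With probability at least $2/3$, Propositions \ref{prop:exist} and \ref{prop:all} hold for its output.
\end{proposition}

\begin{proof}
Apart from Proposition \ref{prop:frame}(3) and the rigidity of subgraphs of $G$, each use of genericity concerns boundedly many points at a time. It says that one of polynomially many quantities is nonzero. These are differences of radii, distances from circumspheres, barycentric coordinates, angles between carrier directions, the products $\ip{b}{c_\sigma-o}$, stress coefficients of a cell, and determinants of bounded size. Estimates (E1) and (E2) apply to all of them.

The wires can be drawn as polygonal paths with polynomially many rounded corners and inverse polynomial clearance. So $Y$ has polynomial size, and may be drawn from a fine grid in a cube of inverse polynomial side. With probability at least $9/10$, the quantities above are then at least inverse polynomial for $Y$. In particular this holds for the angles between the directions at each sample. The arcs in Lemma \ref{lem:bead} can therefore be drawn with polynomial length, curvature and twisting, and inverse polynomial clearance. Hence $h$, the displacements at the ports, and $\lambda$ can be taken inverse polynomial, and $N$ is polynomial. Computing the points to sufficient precision gives a rational cube $U$ of admissible perturbations, of side $2^{-L}$ with $L$ polynomial.

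Draw $F$ as in Lemma \ref{lem:count}. With probability at least $8/10$, that lemma holds and all the quantities above are at least $2^{-\poly}$ for $F$. The lemma replaces Proposition \ref{prop:frame}(3). The subgraphs used in Steps 1--3 are also completed by pieces. So the argument for \eqref{eq:lip} gives their global rigidity at $F$, and gives (R1) with constant $2^{\poly}$.

The remaining estimates in Sections \ref{sec:split} and \ref{sec:fiber} involve boundedly many points and parameters at a time. Their constants are polynomial in $N$ and in the reciprocals of the margins already fixed. The constant in \eqref{eq:sol} is $2^{\poly}$, since each step of Lemma \ref{lem:linkage} has bounded Lipschitz constant. Without stops, the conditions on $u_a$ are open with margins $2^{-\poly}$, so stereographic projection gives rational unit vectors satisfying them. We can then take $\eta,\zeta,\delta$ successively of the form $2^{-\poly}$.

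Finally, the barcode of $F$ in degrees at most $k$, and hence its critical carriers, can be computed in polynomial time. Each $r_\sigma^2$ is a rational function of boundedly many rational points. The short bars also have rational squared endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cx}]
A problem lies in $\exists\RR$ if a real witness can be checked in polynomial time on a real RAM \cite{EHM}. Given a cloud, we can compute and sort the squared radii of its simplices of dimension at most $k+1$, and reduce the boundary matrices over the prime field. In fixed dimension we can also test whether two clouds are isometric, by trying all images of an affine basis. So realizability and non-identifiability lie in $\exists\RR$.

It is $\exists\RR$-hard to decide whether polynomials of degree at most two have a common zero in the unit ball \cite{Sch}. After adding a slack variable, we may assume that one equation is $\sum x_i^2=1$. Let $Z$ be the zero set. When Proposition \ref{prop:eff} succeeds, the barcode $D$ is realizable if and only if $Z\ne\emptyset$. This proves (1).

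For (2), omit the special constraint. Then $D$ is the barcode of the rational cloud $P_0$ given by $t=0$ and the offsets $\zeta u_a$. Because of the equation $\sum_{i\le m}\xi_i^2=\xi_{m+1}^2$, we have $\widehat Z=\{0\}$ exactly when $Z=\emptyset$. In that case Step 3 gives $t=0$, and Step 4 shows that $P_0$ is identifiable. If instead $x\in Z$, then $t=T(\delta x,\delta)$ gives a cloud with barcode $D$, as in Proposition \ref{prop:exist}. It is not isometric to $P_0$, by the argument in the proof of Theorem \ref{thm:alg}.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Do Theorems \ref{thm:top} and \ref{thm:cx} hold in the plane?

We use $d\ge3$ to keep the wires disjoint, to separate the anchors and to make cells globally rigid. More seriously, a compensator is located through the $d-2$ edges that it shortens inside its bead. In the plane there are none.

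\item Which spaces occur as $\mathcal M_d(\PH(P))$ for a generic cloud $P$?

Our frames are generic, but our links are not. Theorem \ref{thm:conv} shows that global rigidity of the critical graph does not characterize even the case of a single point.

\item Can the reductions in Theorem \ref{thm:cx} be made deterministic? Do degrees zero and one suffice for the VR filtration, as they do for the \v{C}ech filtration?
\end{enumerate}

\end{document}
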